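\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,mathptmx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\ini}{in}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Icc}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wH}{\widetilde{H}}

\begin{document}

\title{On local cohomology of invariant chains of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le and Nguyen showed that along a chain of monomial ideals invariant under increasing maps the regularity is asymptotically linear, and that the projective dimension is eventually linear if the chain is saturated. We give a short proof of their theorem, in which both assertions are read off from Takayama's formula. Together with Higman's lemma, the same method shows that both invariants are eventually linear along every such chain.
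\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $R_n=K[x_1,\dots,x_n]$. A chain of ideals $I_n\subseteq R_n$ that is invariant under the monoid $\Inc$ of strictly increasing maps is determined by finitely many of its members. This finiteness theorem goes back to Cohen \cite{Co} (see also \cite{AH,HS}), and it suggests that the numerical invariants of $I_n$ should follow a simple pattern for large $n$. For the projective dimension and the Castelnuovo--Mumford regularity, Le, Nagel, Nguyen and R\"omer \cite{LNNR1,LNNR2} made the following prediction.

\begin{conj}\label{conj}
If $(I_n)_{n\ge1}$ is an $\Inc$-invariant chain of proper homogeneous ideals, then $\pd I_n$ and $\reg I_n$ agree with linear functions of $n$ for $n\gg0$.
\end{conj}

Murai \cite{Mu} proved this for chains of monomial ideals that are invariant under the symmetric groups, and Raicu \cite{Ra} independently obtained the statement on regularity for those chains. Chains of edge ideals were settled in \cite{HNT,HHLNN}; see \cite{HKL} for a recent account of the subject. For general monomial ideals there is the following theorem of Le and Nguyen \cite[Theorems 1.2 and 4.2]{LN}. Here the \emph{weight} $w(\Icc)$ of a chain $\Icc=(I_n)_{n\ge1}$ is the least integer $w$ such that some $I_n$ contains a monomial with all exponents at most $w$.

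\begin{thm}[Le--Nguyen]\label{thm_main}
Let $\Icc=(I_n)_{n\ge1}$ be a nonzero $\Inc$-invariant chain of proper monomial ideals.
\begin{enumerate}
\item[(i)] If $\Icc$ is saturated, then $\pd I_n$ is eventually a linear function of $n$.
\item[(ii)] The limit $\lim_{n\to\infty}(\reg I_n)/n$ exists and equals $w(\Icc)-1$.
\end{enumerate}
\end{thm}

The proof of (i) in \cite{LN} follows Murai's approach, tracking a Betti number through a filtration of upper Koszul complexes and a Mayer--Vietoris sequence. The proof of (ii) takes the upper bound from \cite{LNNR2}. Its lower bound is an induction on the $q$-invariant of \cite{NR}, which passes through auxiliary chains of colon ideals and ends in the analysis of Betti numbers made for (i).

The purpose of this paper is to give a direct proof of Theorem \ref{thm_main}. We work with local cohomology instead of Betti numbers, so that Takayama's formula \cite{Ta} expresses both invariants through one family of simplicial complexes. Part (i) holds because each complex belonging to $I_n$ is a retract of one belonging to $I_{n+1}$, by a map that merges two neighboring vertices. Part (ii), with explicit bounds on both sides, holds because a monomial outside $I_n$ has only boundedly many exponents greater than or equal to $w(\Icc)$. No induction or auxiliary chain is needed, and no result of \cite{LN} or \cite{LNNR2} is used.

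The merging maps exist for non-saturated chains as well. With one further lemma they prove Conjecture \ref{conj} for all chains of monomial ideals, including the precise form in \cite[Conjecture 4.1]{LN}. To our knowledge this was not known before.

\begin{thm}\label{thm_linear}
For every nonzero $\Inc$-invariant chain $\Icc=(I_n)_{n\ge1}$ of proper monomial ideals there are integers $c$ and $D$ such that
\[
\pd I_n=n-c\quad\text{and}\quad \reg I_n=(w(\Icc)-1)n+D\quad\text{for all } n\gg0.
\]
\end{thm}

Several ideas come from earlier work. Takayama's formula was first applied to invariant chains by Hoa, Hoang, Le, Nguyen and Nguyen \cite{HHLNN}, for edge ideals. Deducing (i) from the inequality $\pd I_{n+1}\ge\pd I_n+1$ is the strategy of \cite{Mu,LN}, and our retraction replaces the shift of the last variable used there. The combination of leading terms with Higman's lemma in the proof of Theorem \ref{thm_linear} is the standard method of equivariant Gr\"obner theory \cite{Co,AH,HS,SS}.

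Section \ref{sec_pre} fixes notation and recalls Takayama's formula. The two parts of Theorem \ref{thm_main} are proved in Sections \ref{sec_pd} and \ref{sec_reg}. Section \ref{sec_linear}, which is not needed for Theorem \ref{thm_main}, contains the proof of Theorem \ref{thm_linear}. We end with two problems in Section \ref{sec_problems}.

\section{Preliminaries}\label{sec_pre}

\subsection{Invariant chains of ideals}
Write $[n]=\{1,\dots,n\}$. A strictly increasing map $\pi\colon[m]\to[n]$ induces a homomorphism $R_m\to R_n$ with $x_i\mapsto x_{\pi(i)}$. A chain $\Icc=(I_n)_{n\ge1}$ of ideals $I_n\subseteq R_n$ is \emph{$\Inc$-invariant} if $\pi(I_m)\subseteq I_n$ for all such maps. It is \emph{saturated} if $I_{n+1}\cap R_n=I_n$ for all $n$. Every $\Inc$-invariant chain stabilizes: there is an $m$ such that, for each $n\ge m$, the images $\pi(I_m)$ generate $I_n$ (see \cite{HS} or \cite[Corollary 5.4]{NR}).

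From now on $\Icc$ is a nonzero $\Inc$-invariant chain of proper monomial ideals. We fix three integers:
\begin{itemize}
\item the weight $w=w(\Icc)$, which is positive because the ideals are proper;
\item an index $r$ such that $I_r$ contains a monomial with all exponents at most $w$;
\item a bound $d\ge w$ for the exponents in the minimal monomial generators of all the $I_n$, which exists by stabilization.
\end{itemize}
For $n\ge r$ the ideal $I_n$ is nonzero. Hence $\reg I_n=\reg(R_n/I_n)+1$, and the Auslander--Buchsbaum formula gives $\pd I_n=n-1-\depth(R_n/I_n)$.

\subsection{Standard words}
A \emph{word} of length $n\ge1$ is a sequence $u=u_1\cdots u_n$ of letters from $\Z_{\ge0}\cup\{\infty\}$. We call $u$ \emph{standard} if there is no monomial $x^b\in I_n$ with $b\le u$ componentwise. Lowering letters clearly preserves this property.

\begin{lem}\label{lem_words}
The following hold.
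\begin{enumerate}
\item[(i)] A word obtained from a standard word by deleting letters is standard.
\item[(ii)] A word whose letters all equal $w-1$ is standard.
\item[(iii)] A standard word has at most $r-1$ letters that are $\ge w$.
\item[(iv)] A standard word remains standard if a letter $\ge d$ is replaced by $\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $u=v_{\pi(1)}\cdots v_{\pi(m)}$ with $\pi\colon[m]\to[n]$ strictly increasing. If $x^b\in I_m$ and $b\le u$, then $\pi(x^b)$ lies in $I_n$ and has exponent vector at most $v$.

(ii) This is the minimality of $w$.

(iii) By the choice of $r$, a word of length $r$ with all letters $\ge w$ is not standard. Now use (i).

(iv) It suffices to test standardness on the minimal generators of $I_n$.
\end{proof}

\subsection{Local cohomology of monomial ideals}
For a word $u$, let $V(u)$ be the set of positions of its finite letters, $|u|$ the sum of these letters, and $g(u)$ the number of letters equal to $\infty$. For $F\subseteq V(u)$, let $u^F$ be the word obtained by replacing the letters in the positions $F$ by $\infty$. Consider the simplicial complex
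\[
\Delta(u)=\{F\subseteq V(u)\mid u^F\text{ is standard}\}.
\]
Reduced cohomology is taken with coefficients in $K$. As usual, it vanishes for the complex with no faces, while $\wH^{-1}(\{\emptyset\})=K$.

Let $\mm=\langle x_1,\dots,x_n\rangle$ and $a\in\Z^n$, and let $u$ be obtained from $a$ by replacing each negative entry by $\infty$. Takayama's formula \cite[Theorem 1]{Ta} states that
\begin{equation}\label{eq_Takayama}
\dim_K H^i_\mm(R_n/I_n)_a=\dim_K\wH^{\,i-g(u)-1}(\Delta(u)).
\end{equation}
To match the notation, invert the variables $x_j$, $j\in E$, in $R_n/I_n$. The degree $a$ component of the result is $K$ if $E=([n]\setminus V(u))\cup F$ with $F\in\Delta(u)$, and is zero otherwise. Thus in degree $a$ the \v{C}ech complex is a shift of the augmented cochain complex of $\Delta(u)$.

Call a pair $(u,k)$ \emph{essential} if $\wH^{k-1}(\Delta(u))\ne0$; its \emph{length} is that of $u$. Recall that the depth of $R_n/I_n$ is the least $i$, and its regularity the largest $i+\sum_j a_j$, for which $H^i_\mm(R_n/I_n)_a\neq0$. For a given $u$, the sum $\sum_j a_j$ is largest when the negative entries of $a$ equal $-1$, and then it is $|u|-g(u)$. So \eqref{eq_Takayama} with $i=g(u)+k$ gives
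\begin{equation}\label{eq_formulas}
\depth(R_n/I_n)=\min\,(g(u)+k),\qquad \reg(R_n/I_n)=\max\,(|u|+k),
\end{equation}
where $(u,k)$ runs through the essential pairs of length $n$.

\begin{lem}\label{lem_essential}
If $(u,k)$ is essential, then $\Delta(u)$ has a face with $k$ elements, $g(u)+k\le r-1$, and all finite letters of $u$ are smaller than $d$.
\end{lem}

\begin{proof}
Since $\wH^{k-1}(\Delta(u))\ne0$, there is a face $F$ with $k$ elements. The standard word $u^F$ has $g(u)+k$ infinite letters, so $g(u)+k\le r-1$ by Lemma \ref{lem_words}(iii). If $d\le u_j<\infty$, then Lemma \ref{lem_words}(iv) shows that $\Delta(u)$ is a cone with apex $j$, and a cone is acyclic.
\end{proof}

\section{Projective dimension}\label{sec_pd}

In this section we prove Theorem \ref{thm_main}(i) in the following form.

\begin{thm}\label{thm_pd}
If $\Icc$ is saturated, then $\depth(R_{n+1}/I_{n+1})\le\depth(R_n/I_n)$ for all $n\ge r$. Consequently, there is an integer $c$ with $\pd I_n=n-c$ for all $n\gg0$.
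\end{thm}

The key observation does not require saturation. When a letter is deleted from a word, we let the other positions keep their labels.

\begin{lem}\label{lem_fold}
Let $v$ be a word, let $p<q$ be consecutive elements of $V(v)$, and let $u$ be obtained from $v$ by deleting the letter in position $q$. Then the map $s\colon V(v)\to V(u)$ that sends $q$ to $p$ and fixes all other elements is a simplicial map $\Delta(v)\to\Delta(u)$.
\end{lem}

We call $s$ a \emph{fold}.

\begin{proof}
Let $F\in\Delta(v)$. By Lemma \ref{lem_words}(i), it is enough to obtain $u^{s(F)}$ from $v^F$ by deleting a letter. If $q\notin F$, delete the letter in position $q$. Suppose $q\in F$. Then $v^F$ has $\infty$ in the positions $p+1,\dots,q$, the word $u^{s(F)}$ has $\infty$ in the positions $p,\dots,q-1$, and the two words agree before $p$ and after $q$. So we delete the letter in position $p$.
\end{proof}

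\begin{proof}[Proof of Theorem \ref{thm_pd}]
Choose an essential pair $(u,k)$ of length $n\ge r$ with $g(u)+k=\depth(R_n/I_n)$. Then $V(u)\ne\emptyset$, because $g(u)<r$. Let $v$ be the word $u$ followed by the letter $0$. Since $I_{n+1}\cap R_n=I_n$, appending $0$ to a standard word of length $n$ gives a standard word. Hence $\Delta(u)\subseteq\Delta(v)$. The fold sending $n+1$ to $\max V(u)$ is a retraction of $\Delta(v)$ onto $\Delta(u)$, so $\wH^{k-1}(\Delta(u))$ is a direct summand of $\wH^{k-1}(\Delta(v))$. Thus $(v,k)$ is essential, and \eqref{eq_formulas} yields
\[
\depth(R_{n+1}/I_{n+1})\le g(v)+k=g(u)+k=\depth(R_n/I_n).
\]
A non-increasing sequence of nonnegative integers is eventually constant, so the last assertion follows from $\pd I_n=n-1-\depth(R_n/I_n)$.
\end{proof}

\section{Regularity}\label{sec_reg}

Theorem \ref{thm_main}(ii) follows from the next result on dividing by $n$.

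\begin{thm}\label{thm_reg}
For all $n\ge r$ one has
\[
(w-1)(n-r+1)\ \le\ \reg(R_n/I_n)\ \le\ (w-1)(n-r+1)+d(r-1).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem_words}(ii) there are standard words of length $n$ with all letters $\ge w-1$. Among them choose $u$ with $g(u)$ maximal. No further letter can be replaced by $\infty$, so $\Delta(u)=\{\emptyset\}$ and the pair $(u,0)$ is essential. Since $u$ has at least $n-r+1$ finite letters, \eqref{eq_formulas} gives
\[
\reg(R_n/I_n)\ge|u|\ge(w-1)(n-r+1).
\]

For the upper bound, let $(u,k)$ be any essential pair of length $n$, and let $F\in\Delta(u)$ have $k$ elements. Then
\[
|u|+k=\sum_{j\in F}(u_j+1)+\sum_{j\in V(u)\setminus F}u_j .
\]
Every position contributes at most $d$ to the right-hand side, by Lemma \ref{lem_essential}. By Lemma \ref{lem_words}(iii), the standard word $u^F$ has a letter $\le w-1$ in at least $n-r+1$ positions. These lie in $V(u)\setminus F$ and contribute at most $w-1$ each. Hence $|u|+k\le(w-1)(n-r+1)+d(r-1)$, and \eqref{eq_formulas} finishes the proof.
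\end{proof}

The proof of Theorem \ref{thm_main} is now complete.

\begin{ex}
Both bounds are sharp for all $w$ and $r$. In the following two chains $I_n=0$ for $n<r$, and $d=w$. The complete intersections $I_n=\langle x_1^w,\dots,x_{n-r+1}^w\rangle$ attain the lower bound. Next let $I_n$ be generated by all $(x_{i_1}\cdots x_{i_r})^w$ with $i_1<\dots<i_r\le n$. If all letters of $u$ equal $w-1$, then $\Delta(u)$ consists of the subsets of $[n]$ with at most $r-1$ elements. So $(u,r-1)$ is essential for $n\ge r$, and $|u|+r-1$ equals the upper bound.
\end{ex}

\section{Eventual linearity}\label{sec_linear}

We turn to Theorem \ref{thm_linear}. Without saturation a fold need not be a retraction, but a long essential pair can still be compared with a shorter one. Call an essential pair $(v,k)$ of length greater than $r$ \emph{minimal} if there is no essential pair $(v',k)$ in which $v'$ is obtained from $v$ by deleting one letter smaller than $w$.

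\begin{lem}\label{lem_minimal}
There are only finitely many minimal pairs.
\end{lem}

We use Higman's lemma \cite{Hi}: every infinite set of words over a finite alphabet contains two distinct words, one of which is obtained from the other by deleting letters.

\begin{proof}
Assume the contrary. If $(v,k)$ is minimal, then $k<r$ and the standard word $v$ has fewer than $r$ letters $\ge w$. So there are an integer $k$ and an infinite set $W$ of words, all with the same number of letters $\ge w$, such that $(v,k)$ is minimal for each $v\in W$. By Lemma \ref{lem_essential}, these words are over the finite alphabet $\{0,\dots,d-1,\infty\}$, and each has a finite letter.

For any word $v$, let $C(v)$ be the space of $K$-valued functions on the $k$-element subsets of $V(v)$. We write such subsets in increasing order, and use this both to orient them and to compare them lexicographically. Let $Z(v)$ and $B(v)$ consist of those $z\in C(v)$ whose restriction to $\Delta(v)$ is a cocycle and a coboundary, respectively. Then $Z(v)/B(v)\cong\wH^{k-1}(\Delta(v))$. For $z\ne0$, let $\ini(z)$ be the smallest set $F$ with $z(F)\ne0$.

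A fold $s\colon\Delta(v)\to\Delta(u)$ defines a map $s^*\colon C(u)\to C(v)$, where $(s^*z)(F)=z(s(F))$ if $s$ is injective on $F$, and $(s^*z)(F)=0$ otherwise. As $s$ is weakly increasing, on faces of $\Delta(v)$ this is the usual pullback of cochains. Therefore
\begin{equation}\label{eq_pullback}
s^*Z(u)\subseteq Z(v),\qquad s^*B(u)\subseteq B(v),\qquad \ini(s^*z)=\ini(z)\ \text{ for } z\ne0.
\end{equation}
The last equality holds because $s^*z$ agrees with $z$ on subsets of $V(u)$, and $s(F)\le F$ whenever $s$ is injective on $F$.

For each $v\in W$ choose $z_v\in Z(v)\setminus B(v)$ with $\ini(z_v)$ as large as possible. Decorate $v$ by underlining the letters in the positions $\ini(z_v)$ and putting a star on the first finite letter. The decorated words are again over a finite alphabet. By Higman's lemma there are distinct $u,v\in W$ such that the decorated word $u$ is obtained from the decorated word $v$ by deleting letters. The two words have equally many underlined letters, equally many starred letters, and equally many letters $\ge w$, so no letter of these three kinds is deleted. Thus $\ini(z_u)=\ini(z_v)$ when positions are labeled as in $v$. Moreover, each deleted letter is smaller than $w$ and has a finite letter, the starred one, to its left. Deleting the letters one at a time therefore gives a sequence of folds
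\[
\Delta(v)\longrightarrow\Delta(v')\longrightarrow\cdots\longrightarrow\Delta(u),
\]
where possibly $v'=u$. Pull $z_u$ back along this sequence to an element $y\in C(v)$. Minimality of $(v,k)$ gives $Z(v')=B(v')$, so \eqref{eq_pullback} shows that $y\in B(v)$ and $\ini(y)=\ini(z_v)$. For a suitable $\gamma\in K$, the element $z_v-\gamma y$ of $Z(v)\setminus B(v)$ then satisfies $\ini(z_v-\gamma y)>\ini(z_v)$. This contradicts the choice of $z_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_linear}]
Let $n\ge r$ be at least the length of every minimal pair. Then each essential pair $(v,k)$ of length $n+1$ yields an essential pair $(v',k)$ of length $n$ with $g(v')=g(v)$ and $|v'|\ge|v|-(w-1)$. By \eqref{eq_formulas},
\[
\depth(R_n/I_n)\le\depth(R_{n+1}/I_{n+1})
\quad\text{and}\quad
\reg(R_{n+1}/I_{n+1})\le\reg(R_n/I_n)+w-1.
\]
So $\depth(R_n/I_n)$ is eventually non-decreasing, and it is at most $r-1$ by Lemma \ref{lem_essential}. Likewise, $\reg(R_n/I_n)-(w-1)n$ is eventually non-increasing, and it is bounded below by Theorem \ref{thm_reg}. Both sequences of integers are therefore eventually constant.
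\end{proof}

\section{Open problems}\label{sec_problems}

The proof of Lemma \ref{lem_minimal} does not say when linearity begins. For edge ideals, explicit thresholds are given in \cite{HNT,HHLNN}.

\begin{problem}
Bound the length of a minimal pair in terms of $d$ and the index at which $\Icc$ stabilizes.
\end{problem}

Conjecture \ref{conj} was posed in \cite{LNNR1,LNNR2} also for the rings $K[x_{i,j}\mid i\in[t],\ j\in[n]]$, with $\Inc$ acting on the second index. When $t\ge2$ the Krull dimensions of the quotients may be unbounded, so the bound $g(u)+k\le r-1$ has no direct analogue.

\begin{problem}
Are the projective dimension and the regularity eventually linear along $\Inc$-invariant chains of monomial ideals in these rings?
\end{problem}

\end{document}
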